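# A Nearly Linear PTAS and the Optimal Structure of Approximate Equilibria in Two-Strategy Anonymous Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a deterministic algorithm that computes a well-supported $\epsilon$-Nash equilibrium of an $n$-player two-strategy anonymous game in time $\tilde O(n)\cdot(1/\epsilon)^{O(\log(1/\epsilon))}$. The game has $2n^2$ payoffs, and the best previous bound was $\mathrm{poly}(n)\cdot(1/\epsilon)^{O(\log(1/\epsilon))}$. Up to logarithmic factors, the algorithm reads $n\cdot\min(1/\epsilon,\sqrt n)$ payoffs, and we prove that this many are necessary. We also give the optimal form of the structural theorem of Daskalakis (2008): there is always an $\epsilon$-Nash equilibrium with $O(\epsilon^{-2})$ randomizing players and $O(\epsilon^{-2/3})$ distinct strategies, taken from a fixed family of $n\cdot2^{O(\epsilon^{-2/3})}$ unordered profiles. All three bounds are tight. In particular, the exponent of the best oblivious PTAS, previously known to lie between $1/3$ and $2$, is exactly $2/3$.

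## 1 Introduction

Finding a Nash equilibrium is PPAD-complete [8, 3], so it is natural to look for classes of games whose equilibria can be approximated efficiently. One such class is that of *anonymous* games, in which a player cares about how many of the others choose each strategy, but not about who they are. These games remain PPAD-complete at exponentially small error [4], even with two strategies [17], and there is conditional evidence against an FPTAS for a larger constant number of strategies [5]. They do, however, admit a PTAS.

For two strategies, the first PTAS ran in time $n^{O(1/\epsilon^2)}$ [9]. Daskalakis [7] reduced this to $\mathrm{poly}(n)\cdot(1/\epsilon)^{O(1/\epsilon^2)}$. He showed that some $\epsilon$-Nash equilibrium either has $O(1/\epsilon^3)$ randomizing players, on a grid of width $\Theta(\epsilon^2)$, or has a single mixed strategy shared by all randomizing players. His algorithm is *oblivious*: it tests a list of unordered profiles that does not depend on the game.

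Daskalakis and Papadimitriou [10] proved that such a list must have length $2^{\Omega(\epsilon^{-1/3})}$, in the more general setting with three types of players. They also gave a non-oblivious algorithm with running time $\mathrm{poly}(n)\cdot(1/\epsilon)^{O(\log^2(1/\epsilon))}$. The best bound to date, $\mathrm{poly}(n)\cdot(1/\epsilon)^{O(\log(1/\epsilon))}$, is due to Diakonikolas, Kane and Stewart [11].

For equilibria that need not be well supported, one can force every player to randomize. This gives error $n^{-1+\delta}$ in polynomial time [6], and error $O(n^{-1/4})$ from a subquadratic number of payoffs [13]. Goldberg and Turchetta [13] asked whether well-supported equilibria can also be found with few queries.

In this paper we improve both the algorithm and the structural theorem.

(a) An $\epsilon$-Nash equilibrium can be computed in time $\tilde O(n)\cdot(1/\epsilon)^{O(\log(1/\epsilon))}$. The number of payoffs read is optimal in both $n$ and $\epsilon$, up to logarithmic factors. This answers the question of [13].

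(b) There is always an $\epsilon$-Nash equilibrium with $O(\epsilon^{-2})$ randomizing players and $O(\epsilon^{-2/3})$ distinct strategies. No second alternative is needed, and both bounds are tight.

(c) The shortest list for an oblivious algorithm has length $n\cdot2^{\Theta(\epsilon^{-2/3})}$ when $n\ge\epsilon^{-2/3}$. This closes the gap between [7] and [10]. We also determine the length for smaller $n$.

The gain in (a) is in the dependence on $n$. We do not improve the quasi-polynomial dependence on $1/\epsilon$ obtained in [11].

**Overview of Techniques:** The proof in [7] rounds an exact equilibrium while preserving the distribution of the number of players who choose strategy 2. This cannot give (b), since a distribution of large variance is far from every sum of few Bernoulli variables. We reverse the order: we first round every profile, and then apply a fixed point theorem to the rounded profiles.

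If the count has standard deviation $\sigma$, moving one probability by $1/r$ changes the payoffs by $O(1/(r\sigma))$. Hence a grid of width about $\epsilon\sigma$ should suffice. Since $\sigma$ depends on the equilibrium, we make the grid one more coordinate of the fixed point problem.

For (a) we use a cubical Sperner lemma whose solutions are walks along which the $j$-th label changes at the $j$-th step. This ordering lets us count solutions modulo 2 by processing one player at a time. The parity of the number of solutions with expected count below $c$ depends only on the payoffs near $c$. A solution can therefore be located by binary search.

## 2 Definitions and Notation

There are $n$ players. Player $i$ receives $u^i_s(x)\in[0,1]$ if she chooses $s\in\{1,2\}$ and $x$ of the others choose strategy 2. Put $f_i=u^i_2-u^i_1$, extended by zero outside $\{0,\dots,n-1\}$. Every $f_i$ with values in $[-1,1]$ arises from the payoffs $(1\pm f_i)/2$.

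For a list $p$ of probabilities, $S_p$ is a sum of independent Bernoulli variables with means $p_i$. Its variance is $v(p)=\sum_ip_i(1-p_i)$. The list $p_{-i}$ omits entry $i$. A *profile* lists each player's probability of choosing strategy 2, and player $i$ *randomizes* if $0<p_i<1$.

Let $g_i(p)=E f_i(S_{p_{-i}})$. As in [7], $p$ is an *$\epsilon$-Nash equilibrium* (also called well-supported) if, for all $i$,
$$p_i>0\ \Rightarrow\ g_i(p)\ge-\epsilon,\qquad\qquad p_i<1\ \Rightarrow\ g_i(p)\le\epsilon .$$

A multiset of $n$ probabilities *solves* a game if some ordering of it is an $\epsilon$-Nash equilibrium. This can be tested by a max-flow computation [9, 7]. Let $F(n,\epsilon)$ be the least size of a family of multisets that contains a solution of every $n$-player game. An *oblivious algorithm* [10] samples multisets from a distribution that depends only on $n$ and $\epsilon$, until one of them solves the game.

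We write $\Delta f(x)=f(x+1)-f(x)$, $a_+=\max(a,0)$ and $[m]=\{1,\dots,m\}$. The supremum norm is $\|\cdot\|$, and total variation distance is $\|X;Y\|$. Implied constants are absolute, and $\tilde O(n)$ means $n(\log n)^{O(1)}$. Algorithms have random access to the binary digits of the payoffs.

## 3 Statement of Results

### 3.1 A Structural Theorem

**Theorem 3.1** *Let $k\ge2$ be a power of two. Every two-strategy anonymous game has an $O(1/k)$-Nash equilibrium $q$ such that, for some positive integer $r$, all $q_i$ are multiples of $1/r$ and*
$$r^2\,(1+v(q))\le k^2. \tag{1}$$

The proof is given in Sections 4 and 5. This one inequality yields three optimal bounds at once.

**Theorem 3.2** *There are constants $n_0$ and $\epsilon_0>0$ such that the following hold for all $n\ge n_0$ and $\epsilon\le\epsilon_0$. Put $\Lambda=\epsilon^{-2/3}$ and $\nu=\min(n,\Lambda)$.*

1. *In the worst case over $n$-player games, the least number of randomizing players in an $\epsilon$-Nash equilibrium is $\Theta(\min(n,\epsilon^{-2}))$.*
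2. *In the worst case, the least number of distinct mixed strategies in an $\epsilon$-Nash equilibrium is $\Theta(\nu)$.*
3. *$F(n,\epsilon)=n\cdot(2\Lambda/\nu)^{\Theta(\nu)}$. The same expression gives the worst-case expected number of samples of the best oblivious algorithm.*

*Proof of the upper bounds:* Apply Theorem 3.1 with $k=\Theta(1/\epsilon)$. To each randomizing player associate the positive integer $\lambda_i=r\min(q_i,1-q_i)\le r/2$. By (1),
$$\sum_i\lambda_i\le2r\,v(q)\le2k^2/r. \tag{2}$$
If anyone randomizes then $r\ge2$, so at most $k^2$ players randomize.

Suppose that $q$ takes $D$ distinct values in $(0,1)$. Then $D\le r$. Also $\sum\lambda_i\ge D^2/4$, since each integer corresponds to at most two values. Hence $D^3\le8k^2$.

It remains to count the multisets satisfying (1). Each is determined by $r\le k$, the number of ones, and two integer partitions. These consist of the $\lambda_i$ with $q_i\le1/2$ and of the $\lambda_i$ with $q_i>1/2$. The number of partitions with sum at most $T$ and at most $a$ parts is at most
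$$\frac{(T+a^2)^a}{(a!)^2}\le\big(e^2(1+T/a^2)\big)^a. \tag{3}$$
Indeed, pad with zeros and add $1,\dots,a$ to the parts in increasing order. This gives a set of $a$ distinct positive integers with sum at most $T+a^2$. By conjugation, (3) also bounds the number of partitions with sum at most $T$ and all parts at most $a$.

If $r=\beta k^{2/3}$ with $\beta\le1$, use (3) with $a=r$ and $T=2k^2/r$. The logarithm of the bound is $k^{2/3}\beta\ln(e^2(1+2/\beta^3))=O(k^{2/3})$. If $r>k^{2/3}$, the sum is at most $T=2k^{4/3}$, and there are only $e^{O(\sqrt T)}=e^{O(k^{2/3})}$ such partitions. Thus there are $n\cdot2^{O(\Lambda)}$ multisets.

Finally, if $n\le\Lambda$, then $\sum\lambda_i\le\min(2k^2/r,\,nr/2)\le k\sqrt n$. Now (3) with $a=n$ gives $(2\Lambda/n)^{O(n)}$, which also absorbs the $k$ choices of $r$. ∎

The lower bounds are proved in Section 7. Testing all these multisets gives an oblivious PTAS with running time $\mathrm{poly}(n)\cdot2^{O(\epsilon^{-2/3})}$.

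### 3.2 Efficient PTAS

The next algorithm is not oblivious, and its output need not satisfy (1).

**Theorem 3.3** *For any $\epsilon\le1/2$, an $\epsilon$-Nash equilibrium of a two-strategy anonymous game with $n$ players can be computed deterministically in time*
$$\tilde O(n)\cdot(1/\epsilon)^{O(\log(1/\epsilon))}.$$
*The algorithm reads $O\big(n\min(1/\epsilon,\sqrt n)\log(1/\epsilon)\log(n/\epsilon)\big)$ payoffs, and only $O(\log(1/\epsilon))$ bits of each.*

For each fixed $\delta\in(0,1]$, the running time is therefore $O_\delta(n^{1+\delta})+(1/\epsilon)^{O(\log(1/\epsilon)/\delta)}$. To see this, distinguish whether or not the second factor exceeds $n^{\delta/2}$.

**Theorem 3.4** *For $n\ge n_0$ and $\epsilon\le\epsilon_0$, every randomized algorithm that finds an $\epsilon$-Nash equilibrium with probability at least $2/3$ reads $\Omega(n\min(1/\epsilon,\sqrt n))$ payoffs in the worst case.*

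## 4 Overview of the Proofs of Theorems 3.1 and 3.3

Both proofs label the points of a discrete box $\prod_{j=1}^N\{0,\dots,K_j\}$, whose coordinates we shall freely shift and rescale. Each point $z$ has $N$ labels $\ell_j(z)\in\{0,1\}$. We require $\ell_j(z)=0$ if $z_j=0$, and $\ell_j(z)=1$ if $z_j=K_j$.

A *walk* is a sequence $z^0,\dots,z^N$ in the box in which each step raises one coordinate by one and every coordinate is raised once. It is *complete* if $\ell_j(z^{j-1})\ne\ell_j(z^j)$ for all $j$.

The slice $\{z_N=c\}$ is itself a box, with labels $\ell_1,\dots,\ell_{N-1}$. A *$c$-walk* is a complete walk of this slice whose last point has $\ell_N=1$. Let $\pi(c)$ be the number of $c$-walks modulo 2.

**Lemma 4.1** *The number of complete walks in which $z_N$ goes from $c$ to $c+1$ is congruent to $\pi(c)+\pi(c+1)$ modulo 2. Moreover, $\pi(0)=0$ and $\pi(K_N)=1$. In particular, the number of complete walks is odd.*

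This is a cup product form of Kuhn's cubical Sperner lemma [16]; see Ivanov [15] for this point of view. The appendix contains a proof. Bisection guided by a boundary count is also classical [14, 2]. The difficulty here is to compute that count in dimension larger than $n$.

In both applications the first $n$ coordinates are $x_1,\dots,x_n\in\{-1,\dots,K+1\}$, for some integer $K$. Let $p_i(z)$ be the point of $[0,1]$ nearest to $x_i/K$. We shall define a real *estimate* $\hat g_i(z)$ for each player, and label
$$\ell_i(z)=\begin{cases}0&\text{if }x_i=-1,\\ 1&\text{if }x_i=K+1,\\ \mathbf 1[\hat g_i(z)<0]&\text{otherwise.}\end{cases} \tag{4}$$

**Lemma 4.2** *Let $z$ lie on a complete walk, and let $q$ be a profile with $q_i=p_i(z)$ whenever $p_i(z)\in\{0,1\}$. If $|g_i(q)-\hat g_i(z')|\le\epsilon$ for all $i$ and all $z'$ on the walk, then $q$ is an $\epsilon$-Nash equilibrium.*

*Proof:* If $q_i>0$, then $x_i\ge1$ at $z$, so $x_i\ge0$ throughout the walk. Some $z'$ on the walk has $\ell_i(z')=0$, and hence $\hat g_i(z')\ge0$. Thus $g_i(q)\ge-\epsilon$. The case $q_i<1$ is symmetric. ∎

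For Theorem 3.1 we add one coordinate, which selects the grid (Section 5). For Theorem 3.3 we add $O(\log(1/\epsilon))$ coordinates, which guess moments (Section 6).

## 5 Details of the Structural Theorem

### 5.1 Three Probabilistic Lemmas

The first lemma is standard, and is proved in the appendix.

**Lemma 5.1** *For any list $p$, the distribution of $S_p$ is unimodal, and $\max_x\Pr[S_p=x]\le\frac{3}{2\sqrt{1+v(p)}}$. If $\|f\|\le1$, then $|E\Delta f(S_p)|\le3/\sqrt{1+v(p)}$.*

For $t\in[0,1]$, let $H_p(t)=\sum_i(p_i-t)_+$. The next lemma is a quantitative relative of the classical majorization comparisons for Bernoulli sums [12].

**Lemma 5.2** *Let $p,q$ be lists of the same length, with $\|H_p-H_q\|\le\delta$. Then $|v(p)-v(q)|\le3\delta$ and, for $\|f\|\le1$,*
$$|Ef(S_p)-Ef(S_q)|=O\left(\frac{\delta}{\sqrt{1+\min(v(p),v(q))}}\right).$$

*Proof:* The first claim follows from $v(p)=H_p(0)-2\int_0^1H_p$.

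For the second, let $m$ be the common length, and sort both lists in decreasing order. Since $\sum_{i\le j}p_i=\min_{t\in[0,1]}(jt+H_p(t))$, the numbers $D_j=\sum_{i\le j}(q_i-p_i)$ satisfy $|D_j|\le\delta$.

For $s\in[0,1]$, put $w=(1-s)p+sq$ and $e_i=E\Delta f(S_{w_{-i}})$. Summation by parts gives
$$\frac{d}{ds}Ef(S_w)=\sum_i(q_i-p_i)e_i=D_me_m+\sum_{j<m}D_j(e_j-e_{j+1}).$$
If $w'$ omits entries $j$ and $j+1$, then
$$e_j-e_{j+1}=(w_{j+1}-w_j)\,E\Delta^2f(S_{w'}). \tag{5}$$
The list $w$ is sorted, so $\sum_j|w_{j+1}-w_j|\le1$. By concavity, $v(w)\ge\min(v(p),v(q))$, and omitting two entries lowers the variance by at most $1/2$. Now apply Lemma 5.1 to $f$ and to $\Delta f/2$, and integrate over $s$. ∎

To *round $p$ with denominator $r$*, sort it in decreasing order, breaking ties by index, and define $q$ by
$$\sum_{i\le j}q_i=\frac1r\Big\lfloor r\sum_{i\le j}p_i\Big\rfloor\quad\text{for all }j.$$
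The idea of carrying remainders forward appears in [9]. Note that $rq_i\in\{\lfloor rp_i\rfloor,\lceil rp_i\rceil\}$, so zeros and ones are preserved.

Let $h_r(a)$ be the piecewise linear interpolant of $t\mapsto(a-t)_+$ at the multiples of $1/r$. Then
$$\|h_r(a)-h_r(b)\|\le|a-b|,\qquad\|h_r(a)-(a-\cdot)_+\|\le1/r. \tag{6}$$

**Lemma 5.3** *The rounded list satisfies $\|H_q-\sum_ih_r(p_i)\|\le1/r$.*

*Proof:* Both functions are linear between consecutive multiples of $1/r$, so let $t$ be such a multiple. The entries with $p_i>t$ form a prefix $i\le j$. They have $q_i\ge t$, while all others have $q_i\le t$. The difference at $t$ is therefore $\sum_{i\le j}(q_i-p_i)\in(-1/r,0]$. ∎

### 5.2 Proof of Theorem 3.1

Take $K=nk$, and add a coordinate $\tau\in\{0,\dots,n\log_2k\}$. At $z=(x,\tau)$, give player $i$ the denominator
$$r_i=2^{\lfloor(\tau+n-i)/n\rfloor},$$
and let $r(z)=\max_ir_i$. Every $r_i$ equals $r(z)$ or $r(z)/2$, and raising $\tau$ by one doubles exactly one denominator. All denominators are $1$ at the lowest value of $\tau$, and all are $k$ at the highest.

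Obtain $q(z)$ from $p(z)$ by rounding separately each of the at most two groups of players with equal denominators. Define $\hat g_i(z)=g_i(q(z))$, use the labels (4), and put
$$\ell_{n+1}(z)=\mathbf 1\big[r(z)^2(1+v(q(z)))\ge k^2\big].$$
At the lowest $\tau$ the left side of this inequality is $1$, and at the highest it is at least $k^2$. So Lemma 4.1 supplies a complete walk.

Choose $z$ on this walk with $\ell_{n+1}(z)=0$. Then $q=q(z)$ and $r=r(z)$ satisfy (1), and all $q_i$ are multiples of $1/r$.

Let $z'$ be any point of the walk, and write $q'=q(z')$. All denominators at $z$ and $z'$ lie in $[r/4,2r]$. By Lemma 5.3, $H_q$ is within $O(1/r)$ of $\sum_ih_{r_i}(p_i(z))$, and likewise at $z'$. By (6), replacing $p(z)$ by $p(z')$ changes this sum by at most $n/K=1/k\le1/r$. Changing $\tau$ affects only one term, and changes it by $O(1/r)$. Also $|q_i-q'_i|=O(1/r)$ for each $i$. Therefore
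$$\|H_q-H_{q'}\|=O(1/r),\qquad\|H_{q_{-i}}-H_{q'_{-i}}\|=O(1/r).$$

Lemma 5.2 now gives $v(q')=v(q)+O(1)$ and
$$|g_i(q)-\hat g_i(z')|=O\left(\frac1{r\sqrt{1+v(q)}}\right). \tag{7}$$
Some point of the walk has $\ell_{n+1}=1$, so $k^2\le4r^2(1+v(q)+O(1))$. Thus the right side of (7) is $O(1/k)$, and Lemma 4.2 completes the proof. ∎

**Remark.** The proof extends to a fixed number $t$ of player types, where payoffs depend on the count within each type. Give each type its own coordinate $\tau$ and its own label, and round within types. At any point of a complete walk, each type then has $r^2(1+v)=\Theta(k^2)$. Changing the types one at a time, with $f_i$ averaged over the other counts, bounds the left side of (7) by $O(t/k)$. Hence $n^t2^{O_t(\epsilon^{-2/3})}$ candidates suffice, and $2/3$ is also the right exponent in the setting of [10].

## 6 Details of the Algorithm

Let $k=\Theta(1/\epsilon)$ be a sufficiently large integer. Truncating the payoffs to $O(\log k)$ bits costs $O(1/k)$, so we work with the truncated game.

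### 6.1 Moments

We need two facts about Bernoulli sums. The first is a version of the moment matching theorems of [10, 11]. It does not separate the probabilities above and below $1/2$, so we prove it in the appendix.

**Lemma 6.1** *There is a constant $C$ with the following property. Let $d\ge C\log k$, and let $p,q$ be lists of variance at most $2k^2$. If $|\sum_ip_i^j-\sum_iq_i^j|\le2^{-d}$ for all $j\in[d]$, then $\|S_p;S_q\|=O(1/k)$.*

The second combines the translated Poisson bounds of Röllin [18] and of Barbour and Lindvall [1], which are quoted as Theorem 6.2 and Lemma 6.3 in [7].

**Lemma 6.2** *Let $X,X'$ be integer translates of sums of independent Bernoulli variables, with means $\mu,\mu'$ and variances $1\le\sigma^2\le\sigma'^2$. Then*
$$\|X;X'\|=O\left(\frac{1+|\mu-\mu'|}{\sigma}+\frac{\sigma'^2-\sigma^2}{\sigma^2}\right).$$

For a sufficiently large constant $C$, set
$$d=\lceil C\log k\rceil,\qquad K=4^d,\qquad\zeta=\frac{2d+5}{K},\qquad R=C\min(k,\sqrt n)\log k.$$
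Then $K^{O(d)}=(1/\epsilon)^{O(\log(1/\epsilon))}$. In the rest of this section, all lists consist of multiples of $1/K$. Define
$$a_0(t)=t,\qquad a_j(t)=K^{-2}\lfloor K^2t^j(1-t)\rfloor\quad(j\in[d]).$$
Write $a=(a_0,\dots,a_d)$ and $A(p)=\sum_ia(p_i)$. Thus $A_0$ is the mean, $A_1$ is the variance, and $0\le A_j\le A_1$ for $j\ge1$. Since $t^j(1-t)$ is 1-Lipschitz on $[0,1]$, changing $t$ by $1/K$ changes each $a_j(t)$ by at most $2/K$.

A list of variance at most $2k^2$ has at most $4Kk^2$ entries in $(0,1)$. So the floors change each $A_j$ by at most $4k^2/K$. Since $t^{j+1}=t-\sum_{l=1}^{j}t^l(1-t)$, two such lists with $\|A(p)-A(q)\|\le2\zeta$ have their first $d$ power sums within $O(d(\zeta+k^2/K))\le2^{-d}$. By Lemma 6.1, for such lists,
$$\|A(p)-A(q)\|\le2\zeta\quad\Longrightarrow\quad\|S_p;S_q\|=O(1/k). \tag{8}$$

### 6.2 The Labels

The coordinates, in order, are $x_1,\dots,x_n,y_1,\dots,y_d,y_0$. Each $y_j$ moves in steps of $K^{-2}$, starting from $-K^{-2}$. Its highest value is $n$ for $j=0$, and $2k^2$ otherwise.

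Let $\bar A_0=A_0$, and $\bar A_j=\min(A_j,2k^2)$ for $j\ge1$. The label belonging to $y_j$ is $\mathbf 1[y_j\ge\bar A_j(p(z))]$. It satisfies the boundary conditions.

Player $i$ *models* the number of others choosing strategy 2 by a random variable $W$, whose distribution depends only on $y$ and $p_i$.

- If $y_1\le k^2$, then $W=S_w$. Here $w$ is a list of any length with $\|A(w)-(y-a(p_i))\|\le\zeta$, chosen by a fixed rule. If there is no such list, then $W=0$.
- If $y_1>k^2$, then $W=\lfloor y_0\rfloor-2k^2+\mathrm{Bin}(4k^2,1/2)$.

Her label is (4), with
$$\hat g_i(z)=\sum_{s:\,|s-y_0|\le R}\Pr[W=s]\,f_i(s).$$

Lists with entries in $(0,1)$ and variance at most $2k^2$ give only $K^{O(d)}$ vectors $A$. We tabulate one list for each vector by breadth-first search, appending one entry at a time. Appending ones only adds an integer to $A_0$. Hence $w$ can be found by scanning the table, and $\hat g_i(z)$ can be computed in time $K^{O(d)}(\log n)^{O(1)}$.

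**Lemma 6.3** *An $O(1/k)$-Nash equilibrium can be obtained from any complete walk in time $\tilde O(n)K^{O(1)}$.*

*Proof:* Let $p=p(z^n)$. For each $j$, the label belonging to $y_j$ changes in one of the last $d+1$ steps. Each of these steps changes $y_j-\bar A_j$ by at most $2/K$. So $\|y-\bar A(p)\|\le2(d+1)/K$ at $z^n$. It follows that every point $z'=(x',y')$ of the walk satisfies
$$\|y'-\bar A(p)\|\le\zeta,\qquad\big\|\big(y'-a(p_i(z'))\big)-\big(\bar A(p)-a(p_i)\big)\big\|\le\zeta. \tag{9}$$

If $y'_1\le k^2$, then (9) forces $\bar A(p)=A(p)$. In that case $p_{-i}$ is an eligible choice of $w$. So the chosen list exists, and $\|A(w)-A(p_{-i})\|\le2\zeta$.

We now define $q$ so that, for every $i$ and every $z'$ on the walk, the model satisfies $\|W;S_{q_{-i}}\|=O(1/k)$.

*The case $v(p)\le k^2-1$.* Take $q=p$. By (9), $y'_1\le k^2$ throughout the walk, and (8) applies.

*The case $v(p)>k^2-1$.* Choose a set of players whose total variance lies in $[k^2-2,k^2-1]$, and leave their probabilities unchanged. Round the others with denominator $1$, and call the result $q$. Then $S_{q_{-i}}$ has variance $k^2+O(1)$ and mean $A_0(p)+O(1)$. By (9), $y_1'\ge k^2-2$, and $W$ has variance $k^2+O(1)$ and mean $A_0(p)+O(1)$ in either branch of its definition. So Lemma 6.2 applies.

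In both cases, $S_{q_{-i}}$ has variance at most $\min(k^2,n)$ and mean $y'_0+O(1)$. By Bernstein's inequality, it lies farther than $R$ from $y_0'$ with probability $O(1/k)$. Hence $|g_i(q)-\hat g_i(z')|=O(1/k)$, and Lemma 4.2 applies with $z=z^n$. ∎

### 6.3 Counting Walks

**Lemma 6.4** *For any value $c$ of $y_0$, the parity $\pi(c)$ can be computed in time $\tilde O(n)K^{O(d)}$. If an odd number of complete walks start with $y_0=c$, one of them can be found in the same time. Only payoffs at counts within $R+1$ of $c$ are read.*

*Proof:* We treat $c$-walks and complete walks together. Call the first $n$ steps the *head*, and the remaining $d$ or $d+1$ steps the *tail*.

For $i\le n$, step $i$ changes $\ell_i$, which depends only on $x_i$ and $y$. So this step raises either $x_i$ or a coordinate of $y$. In the second case we call player $i$ *late*. Her coordinate cannot be raised at another step of the head, so it is raised in the tail. There are at most $d+1$ late players.

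The *plan* of a walk consists of:

- the initial value of $y$, and the sequence of its coordinates that are raised in the head;
- the initial $x$-values of the first late player, the second late player, and so on;
- the sequence of coordinates raised in the tail, where a late player is named only by her rank among the late players.

A plan does not identify the late players, and the initial $y_0$ is $c$. So there are only $K^{O(d)}$ plans. Fix one. A walk with this plan is specified by choosing, for each player, her initial $x_i\in\{-1,\dots,K\}$ and whether she is late. This choice determines $p_i=p_i(z^n)$.

We process the players in order. The *state* records the number of late players so far. It also records the partial sums of $a_1(p_i),\dots,a_d(p_i)$, each capped at $2k^2+1$. There are $K^{O(d)}$ states. The plan and the state determine the current $y$. They therefore determine which choices of player $i$ agree with the plan and change $\ell_i$ at step $i$.

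Let $M_i(Z)$ be the matrix over $\mathbb F_2[Z]$ whose entry for a pair of states is the sum of $Z^{Kp_i}$ over the valid choices leading from the first state to the second. Consider the row of the initial state in $M_1(Z)\cdots M_n(Z)$. Its coefficients count, modulo 2, the valid heads with a given final state and a given value of $KA_0(p)$.

These data and the plan determine whether the number of late players is right, and they determine all the labels of the $y_j$ along the tail. The cap loses nothing, because the tail changes each $A_j$ by less than $1$. Thus the required parity is a sum of explicitly recognizable coefficients, taken over all plans.

We multiply the matrices along a balanced binary tree, using fast polynomial multiplication. At each level the degrees add up to at most $nK$. The total time is therefore $\tilde O(n)K^{O(d)}$.

If the parity is odd, some accepted coefficient is $1$. A nonzero coefficient in a product of two matrices has a nonzero summand, given by a middle state and a split of the exponent. We find one by scanning, and recurse on both factors. At the leaves we obtain a valid choice for every player, within the same time bound. ∎

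### 6.4 Concluding the Proof of Theorem 3.3

By Lemma 4.1, $\pi$ is $0$ at the lowest value of $y_0$ and $1$ at the highest. Binary search finds two adjacent values with different parities, using $O(\log(nK))=O(\log(n/\epsilon))$ evaluations. An odd number of complete walks lie between them. Lemma 6.4 finds one, and Lemma 6.3 turns it into an equilibrium. Each call to Lemma 6.4 reads $O(nR)$ payoffs, and the stated bounds follow. ∎

## 7 Lower Bounds

### 7.1 The Game

As in [10], we prescribe a player's probability by comparing her view of the count with a threshold. We make two changes. The comparison is steep on the scale of the standard deviation, and the total is held in place by a crowd of players of the same type.

Fix integers $m,B\ge1$ and $T\ge0$, and a word $b\in[B]^m$. Put
$$M=6(m+1),\quad c=M+T,\quad L=\lceil40\sqrt{MB}\rceil,\quad\eta=\frac1{100B},\quad\beta=\frac1{4mB},$$
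and let $\phi(x)=\max(-1,\min(1,(x-c)/L))$. The game has $2c$ players.

- There are $c$ *controllers*, each with $f_i=-\phi$.
- There are $M$ *followers*, each with $f_i=(\phi+\theta_i\Delta\phi)/2$. They form six blocks, one for each offset $o\in\{-\frac34,-\frac12,\dots,\frac12\}$. The thresholds in a block are $\theta_j=o+\beta(b_1+\dots+b_j)$, for $j=0,\dots,m$.
- There are $T$ *free* players, with arbitrary payoffs.

**Lemma 7.1** *Suppose that $\epsilon L\le1/100$, and let $p$ be an $\epsilon$-Nash equilibrium with $v(p)\le M$. Then the probabilities $p_0,\dots,p_m$ of some block all lie in $[1/8,7/8]$. If also $\epsilon L\le\beta/100$, then*
$$|p_j-p_{j-1}-b_j\beta|<\beta/2\quad\text{for all }j\in[m]. \tag{10}$$

*Proof:* Write $S=S_p$, $\alpha=L\,E\phi(S)$, and $D_i=L\,E\Delta\phi(S_{p_{-i}})\in[0,1]$. Since $L\,E\phi(S_{p_{-i}})=\alpha-p_iD_i$, we have
$$Lg_i=p_iD_i-\alpha\ \text{ for controllers},\qquad2Lg_i=\alpha+(\theta_i-p_i)D_i\ \text{ for followers}. \tag{11}$$

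If $\alpha<-\epsilon L$, every controller has $p_i=1$. Then $S\ge c$ and $\alpha\ge0$, a contradiction. If $\alpha>1+\epsilon L$, every controller has $p_i=0$. Then $S\le c$ and $\alpha\le0$, again a contradiction. Thus $\alpha\in[-0.01,1.01]$.

Chebyshev's inequality gives $\Pr[|S-ES|\ge L/4]\le\eta$. If $|ES-c|\ge L/2$, we would get $|\alpha|\ge L((1-\eta)/4-\eta)>2$. Hence $|S-c|<3L/4$ with probability at least $1-\eta$. On this event, $\phi$ is linear with slope $1/L$ on $[S-2,S+2]$. Using $\|\Delta^2\phi\|\le1/L$ and the identity (5), which holds for any pair of entries, we obtain
$$1-\eta\le D_i\le1,\qquad|D_i-D_j|\le\eta|p_i-p_j|. \tag{12}$$

Choose a block with $\alpha+o\in[1/4,1/2]$. Its followers have $\alpha+\theta_i\in[1/4,3/4]$. By (11) and (12), $2Lg_i$ is within $2\eta$ of $\alpha+\theta_i-p_i$. So $p_i<1/8$ would give $g_i>\epsilon$, and $p_i>7/8$ would give $g_i<-\epsilon$. Both are impossible, which proves the first claim.

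These followers randomize, so they have $|g_i|\le\epsilon$. For consecutive followers $i,j$, put $e=|(p_i-\theta_i)-(p_j-\theta_j)|$. Then $|p_i-p_j|\le e+B\beta$. Subtracting their equations in (11) and using (12) gives
$$(1-\eta)e\le4\epsilon L+2\eta(e+B\beta).$$
Thus $0.97e\le0.06\beta$, and (10) follows. ∎

The condition $v(p)\le M$ is automatic if $T=0$. Since $L=O(\sqrt{mB})$, there is a constant $\gamma\in(0,1)$ such that the first condition on $\epsilon L$ holds when $mB\le\gamma\epsilon^{-2}$, and both hold when $mB\le\gamma\Lambda$. We can always pad the game with players who have $f_i\equiv-1$, since they must choose $p_i=0$.

### 7.2 The Lower Bounds in Theorem 3.2

Take $T=0$. For Part 1, let $B=1$ and $m=\lfloor\min(n/24,\gamma\epsilon^{-2})\rfloor$. By Lemma 7.1, at least $m+1$ players randomize. For Part 2, let $B=1$ and $m=\lfloor\min(n/24,\gamma\Lambda)\rfloor$. By (10), at least $m+1$ probabilities are distinct.

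For Part 3, let
$$m=\lfloor\min(n/24,\,2^{-50}\gamma\Lambda)\rfloor=\Theta(\nu),\qquad B=\lfloor\gamma\Lambda/m\rfloor\ge2^{50}.$$
Then $\log B=\Omega(\log(2\Lambda/\nu))$, and the game has $n'=2M\le24m$ players.

Let $s\in[0,n-n']$ be a multiple of $n'+1$. There are at least $n/(50m)$ such values. Add $s$ players with $f_i\equiv1$, translate the functions of the original players by $s$, and pad to $n$ players. This gives one game for each pair $(s,b)$.

A multiset that solves this game has its sum in $[s,s+n']$, so it determines $s$. It has at most $n'$ entries in $(0,1)$. By (10), some $m+1$ of these entries, taken in increasing order, determine $b$. So it solves at most $2^{24m}$ of the games, which is a fraction of at most
$$\frac{50m\,2^{24m}}{nB^m}\le\frac1{nB^{m/3}}.$$
Hence $F(n,\epsilon)\ge nB^{m/3}=n(2\Lambda/\nu)^{\Omega(\nu)}$. By averaging, every oblivious algorithm needs this many samples in expectation on one of the games. ∎

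### 7.3 Proof of Theorem 3.4

Let $B=1$, $m=\lfloor\min(n/48,\gamma\epsilon^{-2})\rfloor$, $T=\lfloor n/2\rfloor-M\ge n/5$ and $Q=\lfloor\sqrt m/10\rfloor$. Give free player $i$ the function
$$f_i(x)=\sigma_i\,\mathbf 1[x\equiv\rho_i \bmod Q],$$
where the signs $\sigma_i$ and residues $\rho_i$ are independent and uniform.

Every $\epsilon$-Nash equilibrium has $v(p)\ge m/10$: either $v(p)>M$, or Lemma 7.1 applies. By Lemma 5.1, $S_{p_{-i}}$ is unimodal and its largest point mass is at most $5/\sqrt m$.

The probabilities of two residue classes differ by at most this largest mass, because their difference is a sum of increments of the mass function over disjoint intervals. So each class has probability at least $1/Q-5/\sqrt m\ge5/\sqrt m>\epsilon$. Consequently every free player has $p_i=(1+\sigma_i)/2$, and an equilibrium reveals all the signs.

Consider a deterministic algorithm that reads at most $TQ/100$ payoffs. Say that it *hits* free player $i$ if it reads one of her payoffs at a count congruent to $\rho_i$. Its first $\lfloor Q/10\rfloor$ queries about her hit with probability at most $1/10$, and at most $T/10$ players receive more queries than that. The expected number of players hit is thus at most $T/5$, so all are hit with probability at most $1/5$.

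The sign of a player who is not hit remains uniform given the answers. The success probability is therefore at most $3/5$. Averaging over random choices extends this to randomized algorithms. Finally, $TQ=\Omega(n\min(1/\epsilon,\sqrt n))$. ∎

## References

[1] A. D. Barbour and T. Lindvall. Translated Poisson approximation for Markov chains. *Journal of Theoretical Probability*, 2006.

[2] X. Chen and X. Deng. Matching algorithmic bounds for finding a Brouwer fixed point. *Journal of the ACM*, 2008.

[3] X. Chen, X. Deng and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *Journal of the ACM*, 2009.

[4] X. Chen, D. Durfee and A. Orfanou. On the complexity of Nash equilibria in anonymous games. *STOC*, 2015.

[5] Y. Cheng. Settling the complexity of computing approximate Nash equilibria in anonymous games. arXiv:2612.41106.

[6] Y. Cheng, I. Diakonikolas and A. Stewart. Playing anonymous games using simple strategies. *SODA*, 2017.

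[7] C. Daskalakis. An efficient PTAS for two-strategy anonymous games. *WINE*, 2008. arXiv:0812.2277.

[8] C. Daskalakis, P. W. Goldberg and C. H. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM Journal on Computing*, 2009.

[9] C. Daskalakis and C. H. Papadimitriou. Computing equilibria in anonymous games. *FOCS*, 2007.

[10] C. Daskalakis and C. H. Papadimitriou. On oblivious PTAS's for Nash equilibrium. *STOC*, 2009. arXiv:1102.2280.

[11] I. Diakonikolas, D. M. Kane and A. Stewart. Optimal learning via the Fourier transform for sums of independent integer random variables. *COLT*, 2016.

[12] L. J. Gleser. On the distribution of the number of successes in independent trials. *Annals of Probability*, 1975.

[13] P. W. Goldberg and S. Turchetta. Query complexity of approximate equilibria in anonymous games. *Journal of Computer and System Sciences*, 2017. arXiv:1412.6455.

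[14] M. D. Hirsch, C. H. Papadimitriou and S. A. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *Journal of Complexity*, 1989.

[15] N. V. Ivanov. Cubes and cubical chains and cochains in combinatorial topology. arXiv:2012.13104.

[16] H. W. Kuhn. Some combinatorial lemmas in topology. *IBM Journal of Research and Development*, 1960.

[17] Z. Liu. On the limits of anonymity in equilibrium computation. arXiv:2610.16848.

[18] A. Röllin. Translated Poisson approximation using exchangeable pair couplings. *Annals of Applied Probability*, 2007.

# APPENDIX

## A Missing Proofs

*Proof of Lemma 4.1:* We work modulo 2. The walks with $z_N\in\{c,c+1\}$ are the simplices of the standard (Kuhn) triangulation of this slab. To a facet with vertices $w^0<\dots<w^{N-1}$, assign
$$\omega=\ell_N(w^{N-1})\prod_{j<N}\big(\ell_j(w^{j-1})+\ell_j(w^j)\big).$$

Fix a walk. Put $\alpha_j=\ell_j(z^{j-1})+\ell_j(z^j)$ for $j\le N$, and $\beta_j=\ell_j(z^j)+\ell_j(z^{j+1})$ for $j<N$. For $0\le t<N$, let $P_t=\alpha_1\cdots\alpha_t\,\beta_{t+1}\cdots\beta_{N-1}$. The facet omitting $z^t$ has
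$$\omega=\begin{cases}P_0\,\ell_N(z^N)&\text{if }t=0,\\(P_{t-1}+P_t)\,\ell_N(z^N)&\text{if }0<t<N,\\P_{N-1}\,\ell_N(z^{N-1})&\text{if }t=N.\end{cases}$$
These values sum to $\alpha_1\cdots\alpha_N$, which is $1$ exactly when the walk is complete.

Now sum over all walks in the slab. Interior facets occur twice and cancel. On a boundary face $z_j\in\{0,K_j\}$ with $j<N$, the label $\ell_j$ is constant, so $\omega=0$. The two remaining faces contribute $\pi(c)+\pi(c+1)$.

The boundary condition for $\ell_N$ gives $\pi(0)=0$. It also shows that $\pi(K_N)$ counts all complete walks of a box of dimension $N-1$. By induction this number is odd, since a box of dimension zero has exactly one. Summing over $c$ completes the induction. ∎

*Proof of Lemma 5.1:* The mass function of $S_p$ is a convolution of log-concave sequences. It is therefore log-concave, and hence unimodal. Write $v=v(p)$ and $\varphi_p(\theta)=Ee^{\mathrm i\theta S_p}$. For real $|\theta|\le\pi$,
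$$|\varphi_p(\theta)|=\prod_i\big(1-4p_i(1-p_i)\sin^2(\theta/2)\big)^{1/2}\le e^{-2v\theta^2/\pi^2}. \tag{13}$$
Fourier inversion bounds each point mass by $\min(1,\sqrt{\pi/(8v)})\le3/(2\sqrt{1+v})$. Finally, $|E\Delta f(S_p)|\le\sum_x|\Pr[S_p=x]-\Pr[S_p=x-1]|$. By unimodality, this sum is twice the largest point mass. ∎

*Proof of Lemma 6.1:* Let $\mu=\sum p_i$ and $v=v(p)$. The mean and variance of $S_q$ are within $1$ of these values. Define
$$\rho=\pi\min\big(1,\sqrt{2\ln k/v}\big),\qquad G(\theta)=e^{-\mathrm i\theta\mu}\big(\varphi_p(\theta)-\varphi_q(\theta)\big),$$
with $\rho=\pi$ if $v=0$. The function $G$ is entire. By (13), $|G(\theta)|=O(k^{-4})$ for real $\theta$ with $\rho<|\theta|\le\pi$. To treat $|\theta|\le\rho$, we bound $G$ on a larger disc and on a smaller one.

If $X$ is Bernoulli with mean $t$, then $|E(X-t)^j|\le t(1-t)$ for $j\ge2$. Hence $|Ee^{\mathrm i\theta(X-t)}|\le\exp(O(t(1-t)|\theta|^2))$ for complex $|\theta|\le2\pi$. On the disc $|\theta|\le2\rho$, both $|e^{-\mathrm i\theta\mu}\varphi_p|$ and $|e^{-\mathrm i\theta\mu}\varphi_q|$ are therefore at most $\exp(O(1+v\rho^2))=k^{O(1)}$.

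On the disc $|\theta|\le\rho/16$, the number $\xi=e^{\mathrm i\theta}-1$ has modulus below $1/4$. Writing $s_j(p)=\sum_ip_i^j$, we have
$$\varphi_q=\varphi_p\exp\Big(\sum_{j\ge1}\frac{(-1)^{j-1}\xi^j}{j}\big(s_j(q)-s_j(p)\big)\Big).$$
Both lists satisfy $0\le s_1-s_j\le2k^2(j-1)$, so $|s_j(q)-s_j(p)|\le1+2k^2j$ for every $j$. Using the hypothesis for $j\le d$, we find that the exponent is $O(k^22^{-d})$. Thus $|G|\le k^{O(1)}2^{-d}$ on this disc.

Hadamard's three circles theorem, with radii $\rho/16$, $\rho$ and $2\rho$, gives $|G|\le k^{O(1)}2^{-d/5}$ for $|\theta|\le\rho$. The implied constant does not depend on $C$, so this is at most $k^{-4}$ once $C$ is large.

By Fourier inversion, the two mass functions differ by $O(k^{-4})$ at every point. The points within $k^2+1$ of $\mu$ contribute $O(k^{-2})$ to the total variation distance. By Chebyshev's inequality, so do the remaining points. ∎
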